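\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[breaklinks=true]{hyperref}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thrm}[lem]{Theorem}
\newtheorem{prop}[lem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\one}{\mathbf{1}}
\newcommand{\qtq}[1]{\quad\text{#1}\quad}
\DeclareMathOperator{\sign}{sign}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Supercritical waves with a boundary nonlinearity]{Scattering for the energy-supercritical wave equation with nonlinearity concentrated on a plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the defocusing wave equation in three dimensions with a power nonlinearity supported on a plane or, equivalently, imposed as a Neumann condition on a half-space. For every power $p>2$, including the whole energy-supercritical range $p>3$, we prove global well-posedness and scattering for arbitrary data in the scaling-critical Sobolev space. For odd powers, smooth compatible data of any size lead to globally smooth solutions.
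\end{abstract}

\maketitle

\section{Introduction}

Our subject is the nonlinear wave equation
\begin{equation}\label{NLW}\tag{NLW$_\delta$}
u_{tt}-\Delta u+2\delta(y)|u|^{p-1}u=0
\end{equation}
for a complex-valued function of $t\in\R$ and $(x,y)\in\R^2\times\R$. The odd part of $u$ in $y$ is a free wave. Even solutions correspond to solutions of the boundary value problem
\begin{equation}\label{BVP}\tag{NLW$_\partial$}
u_{tt}=\Delta u\quad\text{for }y>0,\qquad \p_yu=|u|^{p-1}u\quad\text{for }y=0.
\end{equation}
There is no damping. The energy
\[
E[u]=\int_{\R^3}\tfrac12|u_t|^2+\tfrac12|\nabla u|^2\,dx\,dy+\tfrac2{p+1}\int_{\R^2}|u(t,x,0)|^{p+1}\,dx
\]
is formally conserved, and the sign of its last term makes the model defocusing.

The class of solutions is invariant under $u\mapsto\lambda^{1/(p-1)}u(\lambda t,\lambda x,\lambda y)$. This symmetry singles out the space of initial data
\[
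\dot H^{s_c}(\R^3)\times\dot H^{s_c-1}(\R^3)\qtq{with}s_c=\tfrac32-\tfrac1{p-1}.
\]
The equation is energy-critical for $p=3$. For $p>3$ it is \emph{energy-supercritical}: the energy gives no control on small scales. The question we address is whether large solutions nevertheless remain regular and disperse.

For the equation $u_{tt}-\Delta u+|u|^{p-1}u=0$ in $\R^3$, the same question is a classical one. Global regularity holds up to the energy-critical power \cite{Gr}. Beyond that power, scattering was proved in \cite{KM,KV} under the \emph{assumption} that the critical norm stays bounded. The defocusing sign does not by itself prevent supercritical blowup, which occurs for certain systems \cite{Tao} and for complex solutions in higher dimensions \cite{SWZ}.

Wave equations with semilinear Neumann conditions go back at least to \cite{LaSt}. They have a further difficulty, in that the Neumann problem fails the uniform Lopatinski condition and loses derivatives. The finite-energy theory for strong boundary sources, developed in \cite{BL,Vit}, relies on boundary damping. We know of no earlier large-data scattering or global regularity theorem for \eqref{BVP} with $p\geq3$. Our main result needs no damping, symmetry, smallness, or a priori bound:

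\begin{thrm}\label{t:main}
Let $p>2$. For every $(u_0,u_1)\in\dot H^{s_c}\times\dot H^{s_c-1}$, there is a unique global solution to \eqref{NLW} with this initial data. It satisfies
\begin{equation}\label{STB}
\|u(t,x,0)\|_{L^{p+1}_tL^{p^2-1}_x(\R\times\R^2)}\lesssim\|(u_0,u_1)\|_{\dot H^{s_c}\times\dot H^{s_c-1}}
\end{equation}
and it scatters: there are solutions $u^\pm$ of the free wave equation such that
\begin{equation}\label{scat}
\bigl\|(u-u^\pm,\,u_t-u^\pm_t)(t)\bigr\|_{\dot H^{s_c}\times\dot H^{s_c-1}}\to0\qtq{as}t\to\pm\infty.
\end{equation}
The data-to-solution map is Lipschitz from bounded subsets of $\dot H^{s_c}\times\dot H^{s_c-1}$ into $L^\infty_t(\R;\dot H^{s_c}\times\dot H^{s_c-1})$.
\end{thrm}

The meaning of `solution' is given in Definition~\ref{d:sol}. Note that the bound \eqref{STB} is linear in the data, however large it may be.

Our starting point is an idea of Harrop-Griffiths, Killip, and Vi\c san \cite{HKV}, who treated the mass-critical Schr\"odinger equation with a point nonlinearity. They paired the Duhamel formula with the nonlinearity and found that the resulting double integral symmetrizes to a square. This bounds the nonlinear solution directly by the linear one. (For Schr\"odinger equations with nonlinearity on a hypersurface, see \cite{CH}.) The same symmetrization works here, and the square is that of a light-ray transform; see Lemma~\ref{l:square}. The sign of the flat boundary operator is itself known. It underlies the existence and uniqueness theorems of Lebeau--Schatzman \cite{LS} and Cooper \cite{Coo} for unilateral constraints; see also \cite{GMOS,HD}.

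Applied to a single solution, this argument controls the $L^{p+1}_{t,x}$ norm on the plane, which is scale-invariant only when $p=2$. We apply it instead to the difference between a solution and its translate, and then average over all translations. This controls
\begin{equation}\label{s}
s:=s_c-\tfrac12=\tfrac{p-2}{p-1}
\end{equation}
derivatives of $|u|^{(p-1)/2}u$ along the plane, which is exactly the critical amount. Every power is within reach because $s<1$ for all $p$, so that first differences suffice. Combining monotonicity with difference quotients is a familiar device in elliptic regularity theory; see \cite{Br,Sav}.

After the preparations of Section~\ref{S:2}, we prove \eqref{STB} in Section~\ref{S:3}. Theorem~\ref{t:main} is completed in Section~\ref{S:4}, where translations in time are used to recover regularity in the direction normal to the plane.

In Section~\ref{S:5} we turn to smooth solutions. Let us call $u_0,u_1\in C_c^\infty(\overline{\R^3_+})$ \emph{compatible} if they are the Cauchy data of some $v\in C_c^\infty(\R\times\overline{\R^3_+})$ that satisfies both equations in \eqref{BVP} to infinite order at $t=0$. This is necessary for the existence of a smooth solution. It holds, for example, if the data vanish near the boundary.

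\begin{thrm}\label{t:smooth}
Let $p\geq3$ be an odd integer. For all compatible $u_0,u_1\in C_c^\infty(\overline{\R^3_+})$, the solution to \eqref{BVP} provided by Theorem~\ref{t:main} and even reflection belongs to $C^\infty(\R\times\overline{\R^3_+})$.
\end{thrm}

Both theorems depend on the nonlinearity being confined to a plane. They make no claim about curved boundaries, or about nonlinearities that act throughout space.

\section{Preliminaries and local theory}\label{S:2}

We fix $p>2$ and allow implicit constants to depend on it. By time reversal, it suffices to work with $t\geq0$. We write $f(z)=|z|^{p-1}z$, and view $\C$ as a real space with inner product $z\cdot w=\operatorname{Re}(\bar zw)$. The associated $L^2_{t,x}$ pairing is $\langle\cdot,\cdot\rangle$. Functions given on a time interval are extended by zero.

Let $\HH^\sigma=\dot H^{\sigma+1/2}(\R^3)\times\dot H^{\sigma-1/2}(\R^3)$, so that the critical space is $\HH^s$. The free propagator $e^{tL}$, acting on pairs $(u,u_t)$, is unitary on each $\HH^\sigma$. We write $\TT U$ for the restriction to $y=0$ of the first component of $e^{tL}U$. For $F$ defined on $\R^2$, we set $JF=(0,-2F\delta(y))$.

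We use the exponents
\[
a=p+1,\qquad b=\tfrac{2(p+1)}p\in(2,3),\qquad m=p^2-1>3,
\]
and the following spaces of functions of $(t,x)\in\R\times\R^2$:
\[
S=L^a_tL^m_x,\qquad Y=L^a_tL^b_x,\qquad N=L^{a'}_tL^{b'}_x,\qquad Q=L_t^{\frac{p+1}{p-1}}L_x^{p+1}.
\]
The notation $S(I)$, and so on, restricts time to $I$. Given such a space $X$, we define
\[
\|\phi\|_{X^s}^2=\int_{\R^2}\|D_h\phi\|_X^2\,\frac{dh}{|h|^{2+2s}},\qtq{where}D_h\phi(t,x)=\phi(t,x+h)-\phi(t,x).
\]
Recall that the trace on $y=0$ maps $\dot H^{s_c}(\R^3)$ into $\dot H^s(\R^2)\subset L^{2(p-1)}(\R^2)$.

\begin{defn}\label{d:sol}
Let $I\ni0$ be an interval. We say that $U=(u,u_t)\in C(I;\HH^s)$ is a \emph{solution} to \eqref{NLW} if its trace $\phi=u|_{y=0}$ lies in $S(I')$ for all compact $I'\subseteq I$ and, in the sense of distributions,
\begin{equation}\label{Duhamel}
U(t)=e^{tL}U(0)+\int_0^te^{(t-\tau)L}Jf(\phi(\tau))\,d\tau.
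\end{equation}
\end{defn}

Let $d\omega$ be the uniform probability measure on the unit circle, and put
\[
M(t)F(x)=\int F(x+t\omega)\,d\omega,\qquad GF(t)=\int_{-\infty}^tM(t-\tau)F(\tau)\,d\tau.
\]
Kirchhoff's formula shows that
\begin{equation}\label{Kirchhoff}
(\TT JF)(t)=-\sign(t)M(t)F.
\end{equation}
Thus, for $t\geq0$, the trace of a solution obeys the closed equation
\begin{equation}\label{trace}
\phi=\phi^0-Gf(\phi)
\end{equation}
with $\phi^0=\TT U(0)$, and it determines $U$ through \eqref{Duhamel}. It is convenient to allow general functions $\phi^0$ in \eqref{trace}; we call $\phi^0$ the \emph{forcing}.

We say that $(q,r)$ is \emph{admissible} if $3\leq q<\infty$ and $\frac1q+\frac2r=1$. In particular, $(a,b)$ is admissible.

\begin{lem}\label{l:Str}
For every admissible pair $(q,r)$,
\begin{gather}
\|\TT U\|_{L^q_tL^r_x}\lesssim_q\|U\|_{\HH^0},\qquad\|GF\|_{L^q_tL^r_x}\lesssim_q\|F\|_N,\label{Str}\\
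\Bigl\|\int_\R e^{-tL}JF(t)\,dt\Bigr\|_{\HH^0}\lesssim\|F\|_N,\label{dual}\\
\|\TT U\|_{(L^q_tL^r_x)^s}\lesssim_q\|U\|_{\HH^s},\qquad\|GF\|_{(L^q_tL^r_x)^s}\lesssim_q\|F\|_{N^s}.\label{Str s}
\end{gather}
\end{lem}

\begin{proof}
The circular mean $M(1)$ maps $L^{3/2}(\R^2)$ boundedly into $L^3(\R^2)$; see \cite{Lit,Str}. It is also a contraction on $L^2$. Interpolating and rescaling, we get
\[
\|M(t)\|_{L^{r'}\to L^r}\lesssim|t|^{-2/q}.
\]
By the Hardy--Littlewood--Sobolev inequality, convolution in time with $\sign(t)M(t)$ is a bounded operator $\mathcal K:L^{q'}_tL^{r'}_x\to L^q_tL^r_x$.

Let $T_\pm g=(e^{\pm it|\nabla|}|\nabla|^{-1/2}g)|_{y=0}$. By \eqref{Kirchhoff}, we have $T_+T_+^*-T_-T_-^*=i\mathcal K$. The two terms on the left have time frequencies of opposite signs, so each is recovered from $\mathcal K$ by a Riesz projection in $t$. These projections are bounded on $L^q_tL^r_x$; see \cite{BCP}. Hence $T_\pm$ maps $L^2(\R^3)$ into $L^q_tL^r_x$. This is the first estimate in \eqref{Str}, and \eqref{dual} is its dual.

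Composing these two estimates shows that $\mathcal K$ maps $N$ into $L^q_tL^r_x$. As $a'<q$, the Christ--Kiselev lemma \cite{CK} gives the same bound for its retarded part $G$. Lastly, \eqref{Str s} follows by applying \eqref{Str} to $D_hU$ and $D_hF$, and using Plancherel's theorem.
\end{proof}

Since $\frac sp<\frac1a$, we may fix an admissible pair $(q_*,r_*)$ with $\frac1a-\frac1{q_*}>\frac sp$. We set
\[
\|\phi\|_Z=\|\phi\|_{Y^s}+\|\phi\|_{(L^{q_*}_tL^{r_*}_x)^s}.
\]
These seminorms do not see constants. We say that $\phi$ \emph{decays} if, for almost every $t$, the function $\phi(t)$ is a finite sum of elements of spaces $L^\ell(\R^2)$ with $1\leq\ell<\infty$. This holds for members of $S$ and for $\TT U$ with $U\in\HH^s$. It also holds for $Gf(\phi)$ with $\phi\in S([0,T])$, because $M(t)$ is a contraction on $L^{m/p}$ and $m/p>1$.

\begin{lem}\label{l:embed}
If $\phi$ and $\psi$ decay, then
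\begin{equation}\label{embed}
\|\phi\|_S\lesssim\|\phi\|_{Y^s}.
\end{equation}
Moreover, the function $e_{\phi,\psi}(h):=\sup_{|I|=h}\|f(\phi)-f(\psi)\|_{N(I)}$ satisfies
\begin{equation}\label{short}
\Bigl(\int_0^\infty e_{\phi,\psi}(h)^2\,\frac{dh}{h^{1+2s}}\Bigr)^{1/2}\lesssim\bigl(\|\phi\|_Z+\|\psi\|_Z\bigr)^{p-1}\|\phi-\psi\|_Z.
\end{equation}
If $\|\phi\|_Z<\infty$, then $\|f(\phi)\|_{N([t,t+h])}\to0$ as $t\to\infty$, for each $h>0$.
\end{lem}

\begin{proof}
Let $P_K$ be the dyadic Littlewood--Paley projections in $x$. Their kernels have mean zero, so $P_K\phi$ is an average of the differences $D_h\phi$. This gives
\[
\sum_KK^{2s}\|P_K\phi\|_{L^q_tL^r_x}^2\lesssim\|\phi\|_{(L^q_tL^r_x)^s}^2.
\]
As $\frac2b-\frac2m=s$ and $a,m\geq2$, the bound \eqref{embed} follows from the square function estimate and the inequalities of Minkowski and Bernstein.

Now let $k=pb'$. One checks that $k>3$ and $\frac2b-\frac2k-s=-\frac sp$. If $|I|=h$ and $(q,r)$ is admissible with $q\geq a$, then H\"older's and Bernstein's inequalities yield
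\[
h^{-\frac sp}\|P_K\phi\|_{L^a_t(I;L^k_x)}\lesssim(hK)^{\frac1a-\frac1q-\frac sp}\,K^s\|P_K\phi\|_{L^q_tL^r_x}.
\]
We take $q=a$ when $hK\geq1$ and $q=q_*$ otherwise. Then, for some $\theta>0$,
\begin{equation}\label{envelope}
h^{-\frac sp}\sup_{|I|=h}\|\phi\|_{L^a_t(I;L^k_x)}\lesssim\sum_K\min\bigl\{hK,\tfrac1{hK}\bigr\}^\theta c_K\qtq{with}\|c\|_{\ell^2}\lesssim\|\phi\|_Z.
\end{equation}
The right-hand side is $O(\|\phi\|_Z)$ in both $L^\infty$ and $L^2(dh/h)$. Because $a=pa'$ and $k=pb'$,
\[
\|f(\phi)-f(\psi)\|_{N(I)}\lesssim\bigl(\|\phi\|_{L^a_t(I;L^k_x)}+\|\psi\|_{L^a_t(I;L^k_x)}\bigr)^{p-1}\|\phi-\psi\|_{L^a_t(I;L^k_x)},
\]
and \eqref{short} follows. For the last claim, apply \eqref{envelope} to $\one_{[t,\infty)}\phi$, whose $Z$ norm tends to zero by dominated convergence.
\end{proof}

To handle differences of the nonlinearity, we write
\[
f(w)-f(z)=B[z,w](w-z)\qtq{with}B[z,w]=\int_0^1Df\bigl(z+\theta(w-z)\bigr)\,d\theta.
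\]
The real-linear map $Df(z)$ is symmetric, with eigenvalues $|z|^{p-1}$ and $p|z|^{p-1}$. Hence $B[z,w]$ is symmetric and
\begin{equation}\label{B size}
B[z,w]\xi\cdot\xi\sim(|z|+|w|)^{p-1}|\xi|^2.
\end{equation}
H\"older's inequality gives $\|Bw\|_N\leq\|B\|_Q\|w\|_Y$. If $\phi,\tilde\phi,\psi,\tilde\psi$ have $S$ norm at most $A$, then H\"older's inequality and $p>2$ also give
\begin{equation}\label{B bounds}
\begin{gathered}
\|B[\phi,\tilde\phi]\|_Q\lesssim A^{p-1},\\
\|B[\phi,\tilde\phi]-B[\psi,\tilde\psi]\|_Q\lesssim A^{p-2}\bigl(\|\phi-\psi\|_S+\|\tilde\phi-\tilde\psi\|_S\bigr).
\end{gathered}
\end{equation}

\begin{prop}[Local existence]\label{p:local}
There is an $\eta_0>0$ with the following property. If $I$ is a compact interval and $\|\phi^0\|_{S(I)}+\|\phi^0\|_{Y^s(I)}\leq\eta_0$, then \eqref{trace} has a solution in $S(I)\cap Y^s(I)$.
\end{prop}

\begin{proof}
Let $\phi,\psi$ lie in the ball of radius $2\eta_0$ in $S(I)\cap Y^s(I)$, and let tildes denote translation by $h\in\R^2$. Then
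\[
D_h\bigl[f(\phi)-f(\psi)\bigr]=B[\phi,\tilde\phi]D_h(\phi-\psi)+\bigl(B[\phi,\tilde\phi]-B[\psi,\tilde\psi]\bigr)D_h\psi.
\]
Combining \eqref{embed}, \eqref{Str s}, and \eqref{B bounds}, we obtain
\[
\|G[f(\phi)-f(\psi)]\|_{S\cap Y^s}\lesssim\|f(\phi)-f(\psi)\|_{N^s}\lesssim\eta_0^{p-1}\|\phi-\psi\|_{S\cap Y^s}.
\]
For small $\eta_0$, the map $\phi\mapsto\phi^0-Gf(\phi)$ is therefore a contraction of this ball into itself.
\end{proof}

\section{Global solutions and spacetime bounds}\label{S:3}

We begin with the analogue of the symmetrization in \cite[Proposition~3.1]{HKV}.

\begin{lem}\label{l:square}
For all $F\in N$, we have $\langle F,GF\rangle\geq0$.
\end{lem}

\begin{proof}
By \eqref{Str}, we may assume that $F\in C_c(\R\times\R^2)$. Changing variables $\omega\mapsto-\omega$ and then $x\mapsto x+t\omega$, we find
\begin{align*}
\langle F,GF\rangle&=\iint_{\tau<t}\iint F(t,x+t\omega)\cdot F(\tau,x+\tau\omega)\,dx\,d\omega\,d\tau\,dt\\
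&=\tfrac12\iint\Bigl|\int_\R F(t,x+t\omega)\,dt\Bigr|^2\,dx\,d\omega.
\end{align*}
In the last step, we used that the integrand is symmetric in $t$ and $\tau$.
\end{proof}

This leads to a comparison between perturbed and free evolutions that holds with constant one, whatever the size of the perturbation.

\begin{prop}\label{p:compare}
Let $B\in Q([0,T])$ take values in the symmetric nonnegative real-linear maps of $\C$. If $w\in S([0,T])$ satisfies $w=w^0-G(Bw)$ on $[0,T]$, then
\begin{equation}\label{compare}
\int_0^T\!\!\int_{\R^2}Bw\cdot w\,dx\,dt\leq\int_0^T\!\!\int_{\R^2}Bw^0\cdot w^0\,dx\,dt.
\end{equation}
Consequently, on this interval,
\begin{equation}\label{compare'}
\|Bw\|_N\leq\|B\|_Q\|w^0\|_Y\qtq{and}\|w\|_Y\lesssim\bigl(1+\|B\|_Q\bigr)\|w^0\|_Y.
\end{equation}
\end{prop}

\begin{proof}
We do not yet know that the left-hand side of \eqref{compare} is finite, so we localize to $C=\{0<t<T,\ |x|<R-t\}$. Since $b<m$, we have $\one_Cw\in Y$, and so $F:=\one_CBw\in N$. The values of $G(Bw)$ in $C$ depend only on those of $Bw$ in $C$. Thus $w=w^0-GF$ in $C$. Pairing this with $F$, and using Lemma~\ref{l:square} and the Cauchy--Schwarz inequality for $B$, we get
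\[
\iint_CBw\cdot w\leq\iint_CBw\cdot w^0\leq\Bigl(\iint_CBw\cdot w\Bigr)^{1/2}\Bigl(\iint_CBw^0\cdot w^0\Bigr)^{1/2}.
\]
The left-hand side is finite. Cancelling and sending $R\to\infty$ proves \eqref{compare}.

Next, $|Bw|^2\leq|B|\,(Bw\cdot w)$, so H\"older's inequality yields
\[
\|Bw\|_N^2\leq\|B\|_Q\langle Bw,w\rangle\leq\|B\|_Q\langle Bw^0,w^0\rangle\leq\|B\|_Q^2\|w^0\|_Y^2.
\]
The bound on $\|w\|_Y$ then follows from the equation and \eqref{Str}.
\end{proof}

If $\phi,\tilde\phi\in S([0,T])$ solve \eqref{trace} with forcings $\phi^0,\tilde\phi^0$, then Proposition~\ref{p:compare} applies with
\begin{equation}\label{two}
w=\tilde\phi-\phi,\qquad w^0=\tilde\phi^0-\phi^0,\qquad B=B[\phi,\tilde\phi].
\end{equation}
In particular, \eqref{compare'} shows that \eqref{trace} has at most one solution in $S([0,T])$. We now come to the central estimate of the paper.

\begin{prop}\label{p:global}
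Let $\|U_0\|_{\HH^s}\leq A$. Then \eqref{trace} with $\phi^0=\TT U_0$ has a solution on $[0,\infty)$, and
\begin{equation}\label{global}
\|\phi\|_S\lesssim A,\qquad\|f(\phi)\|_{N^s}\lesssim A^p,\qquad\|\phi\|_Z\lesssim A+A^p.
\end{equation}
\end{prop}

\begin{proof}
First suppose that $\phi\in S([0,T])$ is a solution, and take all norms over $[0,T]$. The translate $\tilde\phi(t,x)=\phi(t,x+h)$ is also a solution, with the translated forcing. Let $g=|\phi|^{(p-1)/2}\phi$. By \eqref{B size},
\[
|D_hg|^2\lesssim(|\phi|+|\tilde\phi|)^{p-1}|D_h\phi|^2\lesssim B[\phi,\tilde\phi]D_h\phi\cdot D_h\phi.
\]
Hence \eqref{compare}, \eqref{two}, and \eqref{B bounds} give
\[
\|D_hg\|_{L^2_{t,x}}^2\lesssim\|\phi\|_S^{p-1}\|D_h\phi^0\|_Y^2.
\]
We integrate this against $|h|^{-2-2s}\,dh$ and apply the fractional Sobolev inequality in $\R^2$, whose exponent is $\frac2{1-s}=2(p-1)$. This yields
\[
\|\phi\|_S^{p+1}=\|g\|_{L^2_tL^{2(p-1)}_x}^2\lesssim\int_{\R^2}\|D_hg\|_{L^2_{t,x}}^2\,\frac{dh}{|h|^{2+2s}}\lesssim\|\phi\|_S^{p-1}\|\phi^0\|_{Y^s}^2.
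\]
Therefore $\|\phi\|_S\lesssim\|\phi^0\|_{Y^s}\lesssim A$, by \eqref{Str s}. Now \eqref{compare'} shows that
\[
\|D_hf(\phi)\|_N\lesssim A^{p-1}\|D_h\phi^0\|_Y,
\]
which gives the second bound in \eqref{global}. The third follows from \eqref{trace} and \eqref{Str s}. None of the constants depends on $T$.

It remains to prove global existence. The forcing $\phi^0$ lies in $S\cap Y^s$, and its norm on short intervals is small by dominated convergence. Proposition~\ref{p:local} thus gives a solution on some $[0,T]$. Let $T_*$ be the supremum of such $T$. By uniqueness, these solutions patch together, and \eqref{global} holds on $[0,T_*)$.

If $T_*$ were finite, then $\phi^0-G[\one_{[0,T_*]}f(\phi)]$ would lie in $S\cap Y^s$, by \eqref{Str s} and \eqref{embed}. It would then be small on $[T_*,T_*+\rho]$ for some $\rho>0$. Applying Proposition~\ref{p:local} with this forcing would extend $\phi$ past $T_*$, which is a contradiction.
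\end{proof}

\section{Well-posedness and scattering in the critical space}\label{S:4}

So far, we have controlled only derivatives parallel to the plane. In this section we recover the full $\HH^s$ norm, working with two solutions at once. Let
\[
\|U_0\|_{\HH^s},\ \|V_0\|_{\HH^s}\leq A\qtq{and}\eps=\|U_0-V_0\|_{\HH^s},
\]
and let $\phi,\psi$ be the corresponding functions from Proposition~\ref{p:global}.

We need a bound on second differences. Suppose that $\tilde\phi,\tilde\psi$ are two further solutions of \eqref{trace}, with $S$ norms $O(A)$. Put
\begin{align*}
w&=(\tilde\phi-\phi)-(\tilde\psi-\psi),\\
\Phi&=[f(\tilde\phi)-f(\phi)]-[f(\tilde\psi)-f(\psi)],\\
R&=\bigl(B[\phi,\tilde\phi]-B[\psi,\tilde\psi]\bigr)(\tilde\psi-\psi),
\end{align*}
and let $w^0$ be the same combination of the forcings as $w$ is of the solutions. Then
\[
\Phi=B[\phi,\tilde\phi]w+R\qtq{and}w=(w^0-GR)-G\bigl(B[\phi,\tilde\phi]w\bigr).
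\]
From \eqref{compare'} and \eqref{Str}, we deduce that on every interval $[0,T]$,
\begin{equation}\label{second}
\|\Phi\|_N\lesssim_A\|w^0\|_Y+\|R\|_N.
\end{equation}

\begin{lem}\label{l:Lip}
On $[0,\infty)$, we have $\|\phi-\psi\|_S+\|\phi-\psi\|_Z\lesssim_A\eps$.
\end{lem}

\begin{proof}
Given $\eta>0$, divide $[0,\infty)$ into consecutive intervals $I_j=[t_{j-1},t_j)$ with $\|\psi\|_{Y^s(I_j)}\leq\eta$, and with equality on all but the last. As $a\geq2$, Minkowski's inequality gives $\sum_j\|\psi\|_{Y^s(I_j)}^a\leq\|\psi\|_{Y^s}^a$. By \eqref{global}, the number of intervals is thus bounded in terms of $A$ and $\eta$.

Let $\tilde\phi,\tilde\psi$ be the translates of $\phi,\psi$ by $h\in\R^2$. By \eqref{B bounds},
\[
\|R\|_{N(I_i)}\lesssim_A\|\phi-\psi\|_{S(I_i)}\|D_h\psi\|_{Y(I_i)}.
\]
Taking the $L^2(|h|^{-2-2s}dh)$ norm of \eqref{second}, we obtain
\begin{equation}\label{induct}
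\|f(\phi)-f(\psi)\|_{N^s([0,t_j))}\lesssim_A\eps+\eta\sum_{i\leq j}\|\phi-\psi\|_{S(I_i)}.
\end{equation}
By \eqref{trace}, \eqref{Str s}, and \eqref{embed}, the right-hand side also controls $\|\phi-\psi\|_{S(I_j)}$. For $\eta=\eta(A)$ small, the term $i=j$ can be absorbed, and induction on $j$ gives $\|\phi-\psi\|_S\lesssim_A\eps$. The bound in $Z$ now follows from \eqref{induct} and \eqref{Str s}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Uniqueness was observed after \eqref{two}. Define $U(t)$ and $V(t)$ by \eqref{Duhamel}, using $(U_0,\phi)$ and $(V_0,\psi)$ respectively. By \eqref{short} and \eqref{global}, $f(\phi)$ lies in $N(I)$ for every bounded $I$. Hence \eqref{dual} shows that $U(t)-e^{tL}U_0$ is continuous with values in $\HH^0$. The same holds for $V$.

For $h>0$, put $[\Psi]_h=\|(e^{hL}-1)\Psi\|_{\HH^0}$. By Plancherel's theorem, there is a constant $c>0$ such that for all $\Psi\in\HH^s+\HH^0$,
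\begin{equation}\label{norm}
\|\Psi\|_{\HH^s}^2=c\int_0^\infty[\Psi]_h^2\,\frac{dh}{h^{1+2s}},
\end{equation}
where both sides may be infinite. We will bound $[W(t)]_h$ for $W=U-V$. From \eqref{Duhamel} and \eqref{dual}, we have
\begin{equation}\label{swap}
\bigl\|W(t+h)-W(t)-(e^{hL}-1)W(t)\bigr\|_{\HH^0}\lesssim e_{\phi,\psi}(h)\quad\text{for all }t\geq0.
\end{equation}
Likewise, $\|V(h)-V_0\|_{\HH^0}\lesssim[V_0]_h+e_{\psi,0}(h)$.

We now choose $\tilde\phi(t)=\phi(t+h)$ and $\tilde\psi(t)=\psi(t+h)$ for $t\geq0$. By \eqref{Kirchhoff}, these solve \eqref{trace} with forcings $\TT U(h)$ and $\TT V(h)$. Applying \eqref{compare'} to $\tilde\psi-\psi$, and then \eqref{Str}, gives
\[
\|\tilde\psi-\psi\|_Y\lesssim_A\|V(h)-V_0\|_{\HH^0}.
\]
Write $\Phi_h$ for the second difference $\Phi$ arising from this choice. Then \eqref{second}, \eqref{B bounds}, and Lemma~\ref{l:Lip} yield
\[
\|\Phi_h\|_N\lesssim_A\|W(h)-W(0)\|_{\HH^0}+\eps\|V(h)-V_0\|_{\HH^0}.
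\]
On the other hand, subtracting Duhamel formulas, we find
\begin{equation}\label{shift}
e^{-tL}\bigl[W(t+h)-W(t)\bigr]=W(h)-W(0)+\int_0^te^{-\tau L}J\Phi_h(\tau)\,d\tau.
\end{equation}
Using \eqref{dual}, together with \eqref{swap} at times $0$ and $t$, we conclude that
\begin{equation}\label{majorant}
\sup_{t\geq0}\,[W(t)]_h\lesssim_A[W(0)]_h+e_{\phi,\psi}(h)+\eps\bigl([V_0]_h+e_{\psi,0}(h)\bigr).
\end{equation}
By \eqref{norm}, \eqref{short}, \eqref{global}, and Lemma~\ref{l:Lip}, the right-hand side has norm $O_A(\eps)$ in $L^2(h^{-1-2s}dh)$. Thus
\[
\sup_{t\geq0}\|U(t)-V(t)\|_{\HH^s}\lesssim_A\eps,
\]
which is the Lipschitz bound.

For the remaining claims, take $V_0=0$, so that $W=U$. Then \eqref{majorant} provides a square-integrable majorant for $[U(t)]_h$ that does not depend on $t$. For each $h$, the function $(e^{hL}-1)e^{-tL}U(t)$ is continuous in $t$ with values in $\HH^0$. By \eqref{norm} and dominated convergence, $U\in C([0,\infty);\HH^s)$. Its trace is $\phi^0-Gf(\phi)=\phi$. So $U$ is a solution, and \eqref{STB} follows from \eqref{global}.

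Finally, we let $t\to\infty$ with $h$ fixed. The right-hand side of \eqref{shift} converges in $\HH^0$, because $\Phi_h\in N$. It differs from $(e^{hL}-1)e^{-tL}U(t)$ by $O(\|f(\phi)\|_{N([t,t+h])})$ in $\HH^0$, and this tends to zero by Lemma~\ref{l:embed}. Using the same majorant in \eqref{norm}, we see that $e^{-tL}U(t)$ is Cauchy in $\HH^s$. This proves \eqref{scat}.
\end{proof}

\section{Global regularity for smooth data}\label{S:5}

We use a standard fact about the linear Neumann problem in the half-space. Suppose that the interior and boundary sources are smooth, vanish for $t\leq0$, and are compactly supported on bounded time intervals. Then the solution that vanishes for $t\leq0$ has the same three properties. To see this, subtract an extension of the boundary source, apply the energy estimate to all derivatives in $(t,x)$, and recover derivatives in $y$ from the equation.

\begin{proof}[Proof of Theorem~\ref{t:smooth}]
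Let $U_0$ be the even extension of the data. It is compactly supported, Lipschitz, and smooth on either side of the plane. As $s_c<\frac32$, we have $U_0\in\HH^s$; moreover, $\nabla_xU_0\in\HH^0$. Let $u$ be the solution given by Theorem~\ref{t:main}, which is even in $y$ by uniqueness. Let $\phi$ be its trace and $A=\|U_0\|_{\HH^s}$.

We first show that $\phi$ is bounded on bounded time intervals. By \eqref{compare'}, \eqref{two}, and \eqref{Str},
\[
\|D_h\phi\|_Y\lesssim_A\|D_hU_0\|_{\HH^0}\leq|h|\,\|\nabla_xU_0\|_{\HH^0}.
\]
Hence $\nabla_x\phi\in Y$. Since $b>2$, Morrey's inequality gives
\[
\|\phi(t)\|_{L^\infty}\lesssim\|\phi(t)\|_{L^m}+\|\nabla_x\phi(t)\|_{L^b},
\]
and so $\phi\in L^{p+1}_tL^\infty_x$. As $M(t)$ is a contraction on $L^\infty$, equation \eqref{trace} then yields
\[
\|\phi(t)\|_{L^\infty}\leq\|\phi^0(t)\|_{L^\infty}+t^{\frac1{p+1}}\|\phi\|_{L^{p+1}_tL^\infty_x}^p.
\]
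By Kirchhoff's formula, the first term is locally bounded in $t$. This proves the claim.

Now fix $T>0$ and let $v$ be as in the definition of compatibility. For $t>0$, the function $u-v$ solves the linear Neumann problem with zero Cauchy data, with interior source $\Delta v-v_{tt}$, and with boundary source
\begin{equation}\label{source}
\bigl[f(v)-\p_yv\bigr]+\bigl[f(\phi)-f(v)\bigr].
\end{equation}
Extended by zero to $t\leq0$, the interior source and the first bracket are smooth. Thus the trace $\zeta=\one_{\{t>0\}}(\phi-v)$ satisfies
\begin{equation}\label{zeta}
\zeta=\zeta^0-G\bigl[f(v+\zeta)-f(v)\bigr],
\end{equation}
where $\zeta^0$ is smooth, vanishes for $t\leq0$, and has bounded derivatives for $t\leq T$.

Since $p$ is odd, $f$ is smooth. Since $\zeta$ is bounded for $t\leq T$, we may replace $f$ in \eqref{zeta} by a function in $C_c^\infty(\C)$. Using the bound
\[
\|GF(t)\|_{L^\infty}\leq\int_0^t\|F(\tau)\|_{L^\infty}\,d\tau,
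\]
we see that $\zeta$ is the only bounded solution of \eqref{zeta}, and that it is the uniform limit of the Picard iterates $\zeta_n$ starting from zero.

These iterates are smooth and vanish for $t\leq0$, and $G$ commutes with derivatives of such functions. A derivative $\p^\alpha$ of $f(v+\zeta_n)$ equals $Df(v+\zeta_n)\p^\alpha\zeta_n$ plus terms involving only lower derivatives of $\zeta_n$. Gronwall's inequality and induction on $|\alpha|$ therefore bound each $\p^\alpha\zeta_n$ for $t\leq T$, uniformly in $n$. Hence $\zeta$ is smooth. It is also compactly supported for $t\leq T$, because the iterates are supported in a common cone.

We have shown that all of \eqref{source} is smooth after extension by zero. The linear theory now shows that $u-v$ is smooth up to the boundary for $t\geq0$, and that it vanishes to infinite order at $t=0$. The same argument applies backward in time, which completes the proof.
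\end{proof}

\begin{thebibliography}{99}

\bibitem{BCP} A.~Benedek, A.-P.~Calder\'on, and R.~Panzone, \emph{Convolution operators on Banach space valued functions}, Proc. Nat. Acad. Sci. U.S.A. \textbf{48} (1962), 356--365.

\bibitem{BL} L.~Bociu and I.~Lasiecka, \emph{Local Hadamard well-posedness for nonlinear wave equations with supercritical sources and damping}, J. Differential Equations \textbf{249} (2010), 654--683.

\bibitem{Br} H.~Brezis, \emph{Probl\`emes unilat\'eraux}, J. Math. Pures Appl. \textbf{51} (1972), 1--168.

\bibitem{CH} X.~Chen and J.~Huang, \emph{Well-posedness for the cubic nonlinear Schr\"odinger equation with nonlinearity supported on a hypersurface}, arXiv:2610.32180.

\bibitem{CK} M.~Christ and A.~Kiselev, \emph{Maximal functions associated to filtrations}, J. Funct. Anal. \textbf{179} (2001), 409--425.

\bibitem{Coo} J.~Cooper, \emph{Two variational inequality problems for the wave equation in a half-space}, J. Math. Anal. Appl. \textbf{232} (1999), 434--460.

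\bibitem{GMOS} H.~Gimperlein, F.~Meyer, C.~\"Ozdemir, and E.~P.~Stephan, \emph{Time domain boundary elements for dynamic contact problems}, arXiv:1801.09792.

\bibitem{Gr} M.~G.~Grillakis, \emph{Regularity and asymptotic behaviour of the wave equation with a critical nonlinearity}, Ann. of Math. \textbf{132} (1990), 485--509.

\bibitem{HD} T.~Ha-Duong, \emph{On the transient acoustic scattering by a flat object}, Japan J. Appl. Math. \textbf{7} (1990), 489--513.

\bibitem{HKV} B.~Harrop-Griffiths, R.~Killip, and M.~Vi\c san, \emph{Scattering for the nonlinear Schr\"odinger equation with concentrated nonlinearity}, arXiv preprint, July 2025.

\bibitem{KM} C.~E.~Kenig and F.~Merle, \emph{Nondispersive radial solutions to energy supercritical non-linear wave equations, with applications}, Amer. J. Math. \textbf{133} (2011), 1029--1065.

\bibitem{KV} R.~Killip and M.~Vi\c san, \emph{The defocusing energy-supercritical nonlinear wave equation in three space dimensions}, Trans. Amer. Math. Soc. \textbf{363} (2011), 3893--3934.

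\bibitem{LaSt} I.~Lasiecka and A.~Stahel, \emph{The wave equation with semilinear Neumann boundary conditions}, Nonlinear Anal. \textbf{15} (1990), 39--58.

\bibitem{LS} G.~Lebeau and M.~Schatzman, \emph{A wave problem in a half-space with a unilateral constraint at the boundary}, J. Differential Equations \textbf{53} (1984), 309--361.

\bibitem{Lit} W.~Littman, \emph{$L^p$--$L^q$-estimates for singular integral operators arising from hyperbolic equations}, Proc. Sympos. Pure Math. \textbf{23} (1973), 479--481.

\bibitem{Sav} G.~Savar\'e, \emph{Regularity results for elliptic equations in Lipschitz domains}, J. Funct. Anal. \textbf{152} (1998), 176--201.

\bibitem{SWZ} F.~Shao, D.~Wei, and Z.~Zhang, \emph{On blow-up for the supercritical defocusing nonlinear wave equation}, Forum Math. Pi \textbf{13} (2025).

\bibitem{Str} R.~S.~Strichartz, \emph{Convolutions with kernels having singularities on a sphere}, Trans. Amer. Math. Soc. \textbf{148} (1970), 461--471.

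\bibitem{Tao} T.~Tao, \emph{Finite-time blowup for a supercritical defocusing nonlinear wave system}, Anal. PDE \textbf{9} (2016), 1999--2030.

\bibitem{Vit} E.~Vitillaro, \emph{Global existence for the wave equation with nonlinear boundary damping and source terms}, J. Differential Equations \textbf{186} (2002), 259--298.

\end{thebibliography}

\end{document}
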